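\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bM}{Bl_PM}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oh}{\overline{\mathfrak{h}}}
\newcommand{\ot}{\overline{\mathfrak{t}}}
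\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dist}{\mathrm{dist}}

\title[Blowing up extremal surfaces at several points]{Extremal metric type equations on blow-ups of K\"ahler surfaces: higher order expansions and colliding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve an extremal metric type equation on the blow-up of an extremal K\"ahler surface at finitely many points, and give a closed formula for its obstruction term, with an error that vanishes whenever the formula predicts an extremal metric. This extends Datar's fourth order expansion and produces the sixth order term that he predicted. We then show that collisions of the blown-up points give a further obstruction. In particular we determine, for every finite subset of a cscK surface, whether the blow-up has an extremal metric with small exceptional curves of equal area.
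\end{abstract}

\maketitle

\section{Introduction}

Calabi's \emph{extremal} metrics are the K\"ahler metrics whose scalar curvature has holomorphic gradient. They include the metrics of constant scalar curvature (cscK), and blowing up is one of the few general ways of making new ones from old. Let $(M,\omega)$ be compact and extremal, let $P=(p_1,\dots,p_n)$ be distinct points, and let $\bM$ be the blow-up, with exceptional divisors $E_i$. The question is whether the class
$$L_a=[\omega]-2\pi\sum_i a_i[E_i]$$
contains an extremal metric when the weights $a_i>0$ are small.

After the work of Arezzo--Pacard \cite{AP06,AP09} and Arezzo--Pacard--Singer \cite{APS11}, Sz\'ekelyhidi \cite{Sz12} showed that it does if the weighted configuration is relatively stable in the sense of GIT. For projective $M$, Stoppa \cite{St10} and Della Vedova \cite{DV08} showed that it does not if the configuration is relatively unstable. This leaves the strictly semistable configurations.

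For one point, Sz\'ekelyhidi conjectured that the answer is governed by a perturbation $\mu+\delta\Delta\mu$ of the moment map. He proved this in dimension at least three \cite{Sz15}, by solving a more general equation $\s(\Omega)=\bl_\Omega(f)$, where $f$ is a Hamiltonian on $M$, and expanding $f$ until $\Delta\mu$ appears. On cscK surfaces, Datar \cite{Da17} expanded $f$ to fourth order in the size $\vep$ of the exceptional curve, assuming that a non-trivial torus fixes the point, and he predicted that $\Delta\mu$ enters at sixth order. Dervan and Sektnan \cite{DS21} later settled the existence problem for one point in all dimensions, by a method which avoids computing such terms. For several points there is a further difficulty, described in \cite[Section 3.2]{Sz15}: the points can run together as the configuration degenerates. To our knowledge the semistable case with $n>1$ has remained open. In this article we address both the expansion and the case $n>1$ on surfaces.

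From now on $(M,\omega)$ is a compact extremal K\"ahler surface, with scalar curvature $\s$ and volume $V$. Let $G$ be its connected group of Hamiltonian isometries. We identify its Lie algebra $\mathfrak g$ with the Killing potentials of mean zero, with the inner product $\langle f,h\rangle=\int_Mfh\,\omega^2/2$. A bar over a subalgebra means that the constants are added. The elements $\mu(p),\Delta\mu(p)\in\mathfrak g$ represent the functionals $h\mapsto h(p)$ and $h\mapsto\Delta h(p)$. Fix a torus $T\subset G$ with $\s\in\ot$. If $\omega$ is cscK then any torus is allowed, including the trivial one. Let $H$ be the centralizer of $T$ in $G$, and $H^c$ its complexification. Put $Y=(M^T)^n$, where $M^T$ is the fixed locus, and for $P\in Y$ let $d(P)$ be the minimum of $1$ and the distances $\dist(p_i,p_j)$, $i\ne j$.

For $P\in Y$ and $f,h\in\oh$ define
\begin{align*}
S_P(h)&=\langle\s,h\rangle-4\pi^2\sum_ia_ih(p_i),\\
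B_P(f,h)&=\langle f,h\rangle-4\pi^2\sum_i\Big[\frac{a_i^2}{2}fh+\frac{a_i^3}{6}(f\Delta h+h\Delta f)+\frac{a_i^4}{24}(\Delta f\Delta h+f_{j\bar k}h_{k\bar j})\Big](p_i),
\end{align*}
where the indices refer to a unitary frame. For small $a$ the form $B_P$ is positive definite, and we define $f_{a,P}\in\oh$ by
\begin{equation}\label{explicit}
B_P(f_{a,P},h)=S_P(h)\qquad\text{for all }h\in\oh.
\end{equation}
This is an explicit rational function of $a$. The lift $\bl_\Omega:\oh\to C^\infty(\bM)^T$ in the next statement is defined in Section \ref{lifts}. On $\ot$ it gives the Hamiltonian of the lifted vector field.

\begin{thm}\label{main}
Given $n$ and $\Lambda\geq1$, there are $\vep_0,C>0$, depending only on $M,\omega,T,n,\Lambda$, with the following property. Suppose that $\vep<\vep_0$, that $\vep^2/\Lambda\le a_i\le\vep^2$, and that $P\in Y$ has $d(P)\geq1/\Lambda$. Then there are a $T$-invariant K\"ahler metric $\Omega\in L_a$ on $\bM$ and an $f\in\oh$ such that
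\begin{equation}\label{equation}
\s(\Omega)=\bl_\Omega(f)
\end{equation}
and
$$|f-f_{a,P}|\le C\vep^5\,\dist(f_{a,P},\ot).$$
In particular $f=f_{a,P}+O(\vep^7)$, and $\Omega$ is extremal whenever $f_{a,P}\in\ot$.
\end{thm}

Our lift differs from the one in \cite{Da17} on a ball of radius comparable to $\vep^\alpha$, where $\alpha\in(2/3,1)$ is the gluing parameter of that paper. The difference is invisible at sixth order.

\begin{cor}\label{sixth}
Let $n=1$, $a=\vep^2/2$ and $k_p=V^{-1}+\mu(p)$. For the lift of \cite{Da17}, equation \eqref{equation} has a solution for all small $\vep$ and all $p\in M^T$, with
\begin{align*}
f=\s-2\pi^2\vep^2k_p&+\frac{\pi^2}{2}\vep^4\s(p)k_p+\frac{\pi^2}{12}\vep^6\s(p)\Delta\mu(p)\\
&+\vep^6\Big(\frac{\pi^2}{12}\Delta\s(p)-\pi^4\big(V^{-1}+|\mu(p)|^2\big)\Big)k_p+O(\vep^\kappa)
\end{align*}
uniformly in $p$, for any $\kappa\in(6,4+3\alpha)$.
\end{cor}

\begin{remark}
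The background metrics of \cite{Da17} give the exceptional curve area $\pi\vep^2$, which is why we take $a=\vep^2/2$. The fourth order coefficient is printed there as $\pi\s/2$. The value $\pi^2\s/2$ agrees with the average scalar curvature of the blow-up, which is $(\s V-2\pi^2\vep^2)/(V-\pi^2\vep^4/2)$ in the cscK case.
\end{remark}

We turn to existence. Fix $b_1,\dots,b_n>0$, and let $\mu_b(Q)\in\fh$ be the component of $\sum b_i\mu(q_i)$ orthogonal to $\ft$. We call $P$ \emph{colliding} if the closure of $H^c\cdot P$ in $Y$ contains a point $Q$ with $\mu_b(Q)=0$ and $d(Q)=0$. For small $t>0$ let $a(t)=tb+O(t^2)$ be the solution of
\begin{equation}\label{curve}
a_i-\tfrac12\s(p_i)a_i^2=tb_i.
\end{equation}
This is the straight ray through $b$ whenever $\s(p_i)b_i$ is independent of $i$. That covers equal weights on a cscK surface, and all weights on a scalar flat surface.

\begin{thm}\label{criterion}
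Let $P\in Y$ consist of distinct points, and suppose that $T$ is a maximal compact torus in the reduced automorphism group of $\bM$. There is a $t_0>0$ such that for $0<t<t_0$ and $a=a(t)$, the class $L_a$ contains an extremal metric if and only if
\begin{enumerate}
\item[(i)] $P$ is not colliding, and
\item[(ii)] $f_{a,Q}\in\ot$ for some $Q\in H^c\cdot P$.
\end{enumerate}
If $P$ is not colliding, then existence is equivalent to \textup{(ii)} for all $a$ with $|a/t-b|<t_0$ and $0<t<t_0$.
\end{thm}

If $\omega$ is cscK, the hypothesis on $T$ can always be arranged by moving $P$ by an element of $G^c$, so the theorem applies to every finite set. In that case $f_{a,Q}$ is constant, and the metric is cscK, exactly when
\begin{equation}\label{csck}
\sum_i\Big[\Big(a_i-\frac{\hat\s}{2}a_i^2\Big)\mu(q_i)-\frac{\hat\s}{6}a_i^3\Delta\mu(q_i)\Big]=0,\qquad \hat\s=\frac{\s V-4\pi^2\sum a_i}{V-2\pi^2\sum a_i^2}.
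\end{equation}
For equal weights $a$ this reads $\sum(\mu+\delta_a\Delta\mu)(q_i)=0$, with $\delta_a=-\hat\s a^2/(6-3\hat\s a)$. The sign of $\delta_a$ is the one in \cite[Conjecture 6]{Sz12}. For $n=1$ condition (i) is empty, and an existence criterion is already contained in \cite{DS21}. For $n>1$ condition (i) does not follow from (ii), by Example \ref{example}. So the direct extension of Sz\'ekelyhidi's conjecture to several points is false.

\begin{remark}
One case is not settled here: a colliding configuration along a straight ray $a=tb$, when the numbers $\s(p_i)b_i$ are not all equal. There we prove only the necessary conditions of Proposition \ref{obstruction}.
\end{remark}

\subsection{Overview of the proof}
We use a crude approximate solution, of the type in \cite{SS20}, and do not refine it. Instead we use the fact that the solutions of \eqref{equation} come in a family with a parameter $\ga\in\fh$. The failure of \eqref{explicit} is measured by an equivariant function of $(P,\ga)$, which vanishes on every element of $\fh$ fixing $(P,\ga)$. A finite dimensional lemma shows that this is enough to remove it by a small choice of $\ga$, uniformly in $P$. The idea of letting the point vary and comparing the obstruction with Futaki invariants comes from \cite{Sz15,DS21}. For vector fields that fix the point, blow-up formulas for the Futaki invariant and the inner product are in \cite{Sz12,Sz15,DS21}. The vanishing condition on stabilizers is of the kind that defines abstract moment maps \cite{GGK99}.

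For the converse we evaluate the Mabuchi energy on metrics with an explicit volume form. It is bounded above by a Kempf--Ness functional plus a positive multiple of $a^2\log d$. The second term dominates the contribution of $\Delta\mu$, which has order $a^3$.

\subsection{Notations}
We write $\Delta=\mathrm{tr}_\omega\ddbar$, $\Ric(\omega)=-\ddbar\log\omega^2$ and $\s=\mathrm{tr}_\omega\Ric(\omega)$. Pull-backs from $M$ to a blow-up are not indicated. The letters $c,C$ denote positive constants that may change from line to line.

\section{Preliminaries}

\subsection{Extremal metrics}
For $h\in\oh$ let $\xi_h$ be the holomorphic vector field with $\iota_{\xi_h}\omega=\ii\,\dbar h$. Let $X_h=\re\xi_h$, and let $g^h_t\in H^c$ be its flow. Then $X_fh=X_hf$, and
$$(g_t^h)^*\omega=\omega+\ddbar\varphi^h_t,\qquad\varphi_t^h=\int_0^th\circ g_s^h\,ds.$$
The function $h$ is Morse--Bott with even indices. Hence every flow line converges exponentially fast, and almost every one converges to the set where $h$ is maximal.

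Let $\sL_\Omega$ be the linearization of the scalar curvature at $\Omega$, and let $\sD=\dbar\nabla^{1,0}$. On $T$-invariant real functions we have $\sL_\omega-X_\s=-\sD^*\sD$, and the kernel of this operator is $\oh$.

We will use the following identity several times. Suppose that $\Omega$ is a closed $(1,1)$-form, $\xi$ is holomorphic, and $\iota_\xi\Omega=\ii\,\dbar\theta$. The pair $(\Omega+t\ddbar u,\theta+t\xi u)$ satisfies the same relation. Contracting $\partial u\wedge\Omega^2=0$ with $\xi$ gives $\xi u\,\Omega^2/2=\ii\,\partial u\wedge\dbar\theta\wedge\Omega$, so that along this path
\begin{equation}\label{exact}
\frac{d}{dt}\Big|_{t=0}\theta^k\frac{\Omega^2}{2}=-d\big(\ii\,\theta^k\partial u\wedge\Omega\big).
\end{equation}

\subsection{A K\"ahler metric on $\bM$}
Extremal metrics are real analytic, by elliptic regularity. So near each $p$ we have Calabi's diastasis $D_p$, a canonical local potential for $\omega$, and Bochner coordinates $z$ on a ball $|z|<r_0$ of uniform size \cite{Cal53}. In these coordinates
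\begin{equation}\label{diastasis}
D_p=|z|^2+\sum c_{jk\bar l\bar m}(z)\,z^jz^k\bar z^l\bar z^m
\end{equation}
with smooth coefficients. The coordinates are determined by a unitary frame at $p$, and depend smoothly on $p$ and the frame. We extend $D$ to a smooth $G$-invariant function $M\times M\to[0,1]$, positive away from the diagonal.

By \eqref{diastasis}, the function $\log(D_p/|z|^2)$ is smooth on the blow-up, vanishes on the exceptional curve, and has $\ddbar$ bounded with respect to $\omega$. It follows that $C\omega+\ddbar\log D_p$ extends to a K\"ahler form on $Bl_pM$, for a constant $C$ independent of $p$. Put
$$\psi_P=\sum_ia_i\log D_{p_i}\le0.$$
For small $a$, and for \emph{every} configuration of distinct points, $\omega+\ddbar\psi_P$ therefore extends to a K\"ahler form in $L_a$ which is at least $\omega/2$. Near $E_i$ it is modelled on the scalar flat Burns metric $\ddbar(|z|^2+a_i\log|z|^2)$, see \cite{LeB88}.

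Let $\sH_P$ be the set of $T$-invariant functions $\Phi$ on $M\setminus P$ such that $\Phi-\psi_P$ extends smoothly to $\bM$, and $\Omega=\omega+\ddbar\Phi$ extends to a K\"ahler form. All $T$-invariant metrics in $L_a$ arise in this way. As currents on $\bM$,
\begin{equation}\label{currents}
\begin{aligned}
\ddbar\Phi&=\Omega-\omega+2\pi\sum a_i[E_i],\\
\ddbar\log\frac{\Omega^2}{\omega^2}&=\Ric(\omega)-\Ric(\Omega)-2\pi\sum[E_i].
\end{aligned}
\end{equation}

\subsection{Lifts of Hamiltonian functions}\label{lifts}
Fix a cut-off function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Regard $\xi_h(p_i)$ as a constant vector field in the Bochner coordinates at $p_i$. For $h\in\oh$ and $\Phi\in\sH_P$ define
$$\tilde\xi_h=\xi_h-\sum_i\chi(|z|/\vep)\,\xi_h(p_i),\qquad\theta_\Omega(h)=h+\tilde\xi_h\Phi,\qquad\bl_\Omega(h)=\re\theta_\Omega(h).$$
Near $p_i$ the field $\tilde\xi_h$ is holomorphic and vanishes at $p_i$. It therefore lifts to a field tangent to $E_i$, and $\theta_\Omega(h)$ is smooth on $\bM$. The construction is $H$-equivariant.

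If $h\in\ot$ no cut-off is involved, and $\bl_\Omega(h)$ is a Hamiltonian for the lifted vector field. So a solution of \eqref{equation} with $f\in\ot$ is extremal.

\subsection{The Mabuchi energy of the blow-up}
Fix $f\in\ot$. On $E_i$ write $\omega_{FS}=\ddbar\log|z|^2$, which has area $2\pi$, and $\hat h=h_{j\bar k}(p_i)z^j\bar z^k/|z|^2$. With respect to $\omega_{FS}$, the averages of $\hat h$ and $\hat f\hat h$ are
\begin{equation}\label{averages}
\tfrac12\Delta h(p_i)\qquad\text{and}\qquad\tfrac16(\Delta f\Delta h+f_{j\bar k}h_{k\bar j})(p_i).
\end{equation}
For a $T$-invariant function $\phi$ on $E_i$ put
$$\sigma_\phi=a_i\omega_{FS}+\ddbar\phi,\qquad f_\phi=f(p_i)+a_i\hat f+X_f\phi,\qquad w_\phi=1-\frac{a_i}{12}f(p_i)-\frac{a_i}{4}f_\phi.$$
By the one dimensional version of \eqref{exact}, the integral $\int f_\phi\sigma_\phi$ does not depend on $\phi$, and the one-form $\dot\phi\mapsto2\pi\int_{E_i}\dot\phi\,w_\phi\sigma_\phi$ is closed. Its primitive is
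$$\sR_i(\phi)=2\pi\int_0^1\int_{E_i}\phi\,w_{s\phi}\,\sigma_{s\phi}\,ds.$$

Given $\Phi\in\sH_P$, let $\phi_i=(\Phi-a_i\log|z|^2)|_{E_i}$. Then $\Omega$ and $\bl_\Omega(f)$ restrict on $E_i$ to $\sigma_{\phi_i}$ and $f_{\phi_i}$. The extreme values of $\bl_\Omega(f)$ occur at zeros of the lifted vector field, where it equals $f$ or $f(p_i)+a_i\hat f$. Hence
\begin{equation}\label{supbound}
|\bl_\Omega(f)|\le C|f|\qquad\text{independently of $P$ and $\Omega$.}
\end{equation}
With $\Omega_s=(1-s)\omega+s\Omega$ and $F_s=(1-s)f+s\,\bl_\Omega(f)$, define
\begin{equation}\label{mabuchi}
\begin{aligned}
\sM_P(\Phi)={}&\int\log\frac{\Omega^2}{\omega^2}\,\frac{\Omega^2}{2}-\frac12\int\Phi\,\Ric(\omega)\wedge(\omega+\Omega)\\
&+\int_0^1\!\!\int\Phi F_s\frac{\Omega_s^2}{2}\,ds+\sum_i\sR_i(\phi_i).
\end{aligned}
\end{equation}
This is a version of Chen's formula \cite{Ch00} in which the reference form is $\omega$ itself.

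\begin{prop}\label{key}
The differential of $\sM_P$ is $u\mapsto\int u\,(\bl_\Omega(f)-\s(\Omega))\,\Omega^2/2$. Moreover, for $h\in\oh$, $g_t=g^h_t$ and $\Phi_t=(\Phi-\varphi_t^h)\circ g_{-t}\in\sH_{g_tP}$, we have
\begin{equation}\label{cocycle}
\sM_P(\Phi)=\sM_{g_tP}(\Phi_t)+\int_0^t\big(B_{g_sP}(f,h)-S_{g_sP}(h)\big)\,ds.
\end{equation}
\end{prop}

\begin{proof}
For smooth $T$-invariant $u$ let $K_s(u)=X_fu\,\Omega_s^2/2+F_s\ddbar u\wedge\Omega_s$. By \eqref{exact}, the real number $\int vK_s(u)=-\int F_s\ii\,\partial u\wedge\dbar v\wedge\Omega_s$ is symmetric in the invariant functions $u,v$. Taking for $v$ the distribution $\Phi$, and using \eqref{currents}, we get
\begin{equation}\label{parts}
\int\Phi K_s(u)=\frac{d}{ds}\int uF_s\frac{\Omega_s^2}{2}+2\pi s\sum_ia_i\int_{E_i}uF_s\,\Omega.
\end{equation}

First vary $\Phi$ in the direction $u$. By \eqref{currents} the first line of \eqref{mabuchi} has derivative
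$$-\int u\,\s(\Omega)\frac{\Omega^2}{2}-2\pi\sum_i\int_{E_i}u\,\Omega.$$
The derivative of $F_s\Omega_s^2/2$ is $sK_s(u)$. So by \eqref{parts} the third term has derivative
$$\int u\,\bl_\Omega(f)\frac{\Omega^2}{2}+2\pi\sum_ia_i\int_{E_i}u\Big(\frac{f(p_i)}{12}+\frac{\bl_\Omega(f)}{4}\Big)\Omega.$$
The derivatives of the $\sR_i$ cancel the integrals over the $E_i$, which proves the first claim.

By the group law it is enough to check the derivative of \eqref{cocycle} at $t=0$. Pulling back by $g_t$ shows that $\sM_{g_tP}(\Phi_t)$ is the expression \eqref{mabuchi} on $\bM$, with $(\omega,f,\Phi)$ replaced by $(g_t^*\omega,g_t^*f,\Phi-\varphi^h_t)$. Thus $\Omega$, $\bl_\Omega(f)$ and $f(p_i)$ stay fixed, while $\omega$, $f$, $\Phi$, $\Ric(\omega)$ have derivatives $\ddbar h$, $X_fh$, $-h$, $-\ddbar\Delta h$.

The first term of \eqref{mabuchi} has derivative $-\int\Delta h\,\Omega^2/2$. By \eqref{currents} the second has derivative
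$$\langle\s,h\rangle+\int\Delta h\,\frac{\Omega^2}{2}+2\pi^2\sum_ia_i^2\Delta h(p_i).$$
The derivative of $F_s\Omega_s^2/2$ is now $(1-s)K_s(h)$. By \eqref{parts} and \eqref{averages} the third term has derivative
$$-\langle f,h\rangle+4\pi^2\sum_i\Big[\frac{a_i^2}{6}fh+\frac{a_i^3}{24}h\Delta f\Big](p_i).$$
Finally, $\sR_i$ is the integral of a fixed closed one-form, on the space of potentials $a_i\log|z|^2+\phi$, from $\varphi^h_t(p_i)+a_i\log|z|^2_{g_t^*\omega(p_i)}$ to a fixed endpoint. Its derivative is therefore
\begin{align*}
&-2\pi a_i\int_{E_i}\big(h(p_i)+a_i\hat h\big)\Big(1-\frac{a_i}{3}f(p_i)-\frac{a_i^2}{4}\hat f\Big)\omega_{FS}\\
&\quad=4\pi^2\Big[-a_ih-\frac{a_i^2}{2}\Delta h+\frac{a_i^2}{3}fh+\frac{a_i^3}{6}f\Delta h+\frac{a_i^3}{8}h\Delta f+\frac{a_i^4}{24}(\Delta f\Delta h+f_{j\bar k}h_{k\bar j})\Big](p_i).
\end{align*}
These contributions add up to $S_P(h)-B_P(f,h)$.
\end{proof}

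Suppose that $\xi_h$ vanishes on $P$. Then $g_tP=P$, and $\Phi_t$ has derivative $-\bl_\Omega(h)$ at $t=0$. Comparing the two parts of the proposition gives
\begin{equation}\label{futaki}
\int\big(\s(\Omega)-\bl_\Omega(f)\big)\bl_\Omega(h)\frac{\Omega^2}{2}=S_P(h)-B_P(f,h),\qquad f\in\ot.
\end{equation}
Let $f_T\in\ot$ be the $B_P$-orthogonal projection of $f_{a,P}$. By \eqref{futaki} it is the extremal function of $L_a$ relative to $T$. The restrictions of $S_P$ and $B_P$ to $\ot$ involve only critical values and isotropy weights, so $f_T$ is a locally constant function of $P\in Y$.

\section{Analysis in weighted H\"older spaces}\label{analysis}

Until the end of Section \ref{mainproof} we assume $\vep^2/\Lambda\le a_i\le\vep^2$. For $\ga\in\fh$ write $g_\ga=g_1^\ga$, $\varphi_\ga=\varphi_1^\ga$ and $\omega_\ga=g_\ga^*\omega$. The metric $\omega_\ga$ is extremal, with scalar curvature $\s+X_\s\varphi_\ga$. Define a pairing on $\oh$ by
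$$\langle f,h\rangle_\ga=\int_M(f+X_f\varphi_\ga)\,g_\ga^*\Big(h\frac{\omega^2}{2}\Big).$$
Its part linear in $\ga$ is the integral of the Lie derivative of $fh\,\omega^2/2$ along $X_\ga$, which is zero. So
\begin{equation}\label{pairing}
\langle\cdot,\cdot\rangle_\ga=\langle\cdot,\cdot\rangle+O(|\ga|^2),
\end{equation}
and we can fix $\ga_0>0$ such that the pairing is non-degenerate for $|\ga|\le\ga_0$.

Our parameters are the pairs $y=(P,\ga)$ with $d(P)\geq1/(2\Lambda)$ and $|\ga|\le\ga_0$. They form a compact set. The approximate solution on $\bM$ is
$$\omega_y=\omega+\ddbar\Phi_y,\qquad\Phi_y=\varphi_\ga+\psi_{g_\ga P}\circ g_\ga.$$

Let $\varrho=(\vep^2+\dist(\cdot,P)^2)^{1/2}$. For $x\in\bM$ let $U_x$ be the ball around $x$ of a fixed small radius in the metric $\varrho(x)^{-2}\omega_y$. These balls have uniformly bounded geometry. Fix $\beta,\delta\in(0,1)$. Using the rescaled metrics, set
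$$\|v\|_{C^{k,\beta}_\tau}=\sup_x\varrho(x)^{-\tau}\|v\|_{C^{k,\beta}(U_x)},\qquad\|u\|_*=\sup|u|+\sup_x\varrho(x)^{-\delta}\|u-u(x)\|_{C^{4,\beta}(U_x)}.$$
Summing over dyadic annuli gives
\begin{equation}\label{holder}
|u(x)-u(x')|\le C\|u\|_*\,\varrho(x)^\delta\qquad\text{for $x'\in E_i$ and $x$ near $E_i$}.
\end{equation}

We will differentiate in $y$, as follows. For $y$ near a given $y_0$, choose $T$-equivariant diffeomorphisms of $M$, smooth in $y$ and independent of $a$, which on fixed small balls identify the Bochner coordinates of $\omega_\ga$ at the $p_i$ with the corresponding coordinates for $y_0$. These lift to the blow-ups. After pulling back, all our objects live on one manifold, with a complex structure that is smooth in $y$ and independent of $y$ near the $E_i$. Finitely many such charts cover the parameter set. We say that an estimate holds \emph{smoothly in $y$} if it also holds for all $y$-derivatives, with constants depending on the order but not on $\vep$ or $a$. For instance, it is immediate from the definitions that $\theta_{\omega_y}(h)$ and the $\omega_y$-length of $\tilde\xi_h$ are bounded, smoothly in $y$, with the corresponding scale invariant bounds on derivatives.

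\begin{lem}\label{error}
We have $\|\s(\omega_y)-\bl_{\omega_y}(\s)\|_{C^{0,\beta}_{-2}}\le C\vep^2$, smoothly in $y$.
\end{lem}

\begin{proof}
Since $X_\s$ vanishes on $P$, we have $\bl_{\omega_y}(\s)=\s(\omega_\ga)+O(\vep^2)$. So we estimate $\s(\omega_y)-\s(\omega_\ga)$, and only a neighborhood of each $p_i$ needs attention. There the terms of $\psi$ coming from the other points change the rescaled metrics by $O(\vep^2)$. They change the scalar curvature by $O(\vep^2\varrho^{-2})$, and can be dropped. What remains is $\ddbar(D+a_i\log D)$, with $D$ of the form \eqref{diastasis}.

For $r\geq\vep$ put $D^r(w)=r^{-2}D(rw)$ on $1/2<|w|<2$. Then $D^r-|w|^2=O(r^2)$, smoothly in $y$. Let $\Sigma(D',\tau)$ be the scalar curvature of $\ddbar(D'+\tau\log D')$. It is a smooth function of $D'$ near $|w|^2$ and of $\tau\in[0,1]$, and $\Sigma(|w|^2,\tau)=0$. Hence $\Sigma(D^r,\tau)-\Sigma(D^r,0)=O(\tau r^2)$. Taking $\tau=a_i/r^2$ and scaling back gives the bound $O(\vep^2r^{-2})$.

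On $|z|\le\vep$, formula \eqref{diastasis} shows that $\vep^{-2}\omega_y$ differs from a Burns metric by $O(\vep^2)$, in every $C^k$ norm on the blow-up. So $\s(\omega_y)=O(1)$ there.
\end{proof}

\subsection{Inverting the linearized operator}
Define $\Pi u\in\oh^*$ by $\Pi u(h)=\int u\,g_\ga^*(h\,\omega^2)$. On $T$-invariant functions consider
$$\sF_y(u,h)=\big(\sL_{\omega_y}u-X_\s u-\bl_{\omega_y}(h),\ \Pi u\big),$$
from $(C^{4,\beta},\|\cdot\|_*)\times\oh$ to $C^{0,\beta}_{\delta-4}\times\oh^*$. This operator is bounded, smoothly in $y$. The use of a weight in $(0,1)$ on surfaces follows \cite{AP06}.

\begin{prop}\label{linear}
For small $\vep$, the operator $\sF_y$ has an inverse bounded independently of $\vep$, $a$ and $y$.
\end{prop}

\begin{proof}
The index is zero, so it suffices to prove a uniform lower bound. If there is none, we find $\vep_k\to0$, $y_k\to y$ and $(u_k,h_k)$ of norm one whose images tend to zero. After passing to a subsequence, $h_k\to h$, and $u_k\to u$ locally in $C^4$ on $M\setminus P$. The limit satisfies
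$$-\sD_{\omega_\ga}^*\sD_{\omega_\ga}u=h+X_h\varphi_\ga.$$
It is bounded, with $|\nabla^ju|\le C|z|^{\delta-j}$ for $1\le j\le4$. So $u\in W^{4,1}(M)$, and the equation holds on all of $M$. Pairing with the kernel $g_\ga^*\oh$ gives $\langle h,\cdot\rangle_\ga=0$, so $h=0$. Then $u\in g_\ga^*\oh$, and $\Pi u=0$ gives $u=0$. By \eqref{holder}, $\sup|u_k|\to0$.

The Schauder estimates, applied to $u_k-u_k(x)$ on the rescaled balls, now give points $x_k$ with $\varrho_k^{1-\delta}|du_k|(x_k)\geq c$, where $\varrho_k=\varrho(x_k)$. Necessarily $\varrho_k\to0$, and we may assume that $x_k$ approaches $p_i$. Choose $x_k'\in E_i$, rescale the metric by $\varrho_k^{-2}$, and pass to a limit $v$ of $\varrho_k^{-\delta}(u_k-u_k(x'_k))$. It is non-constant, and by \eqref{holder} it grows at most like $|w|^\delta$.

If $\varrho_k/\vep_k\to\infty$, then $v$ is biharmonic on $\CC^2\setminus\{0\}$. The singularity is removable as above, and Liouville's theorem makes $v$ constant.

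Otherwise $\sD^*\sD v=0$ for a Burns metric on $Bl_0\CC^2$. The Euclidean bi-Laplacian of $v$ is then $O(|w|^{\delta-6})$, so $v=c_0+c_1\log|w|+O(|w|^{-1})$ at infinity. Integrating the equation over large balls gives $c_1=0$. We can then integrate it against $v-c_0$ to get $\sD v=0$. So $\nabla^{1,0}v$ is a holomorphic vector field on $\CC^2\setminus\{0\}$ tending to zero at infinity, and $v$ is again constant. In both cases we have a contradiction.
\end{proof}

\section{A family of solutions}

\begin{prop}\label{family}
For small $\vep$ and every $y$, equation \eqref{equation} has a $T$-invariant solution $\Omega=\omega_y+\ddbar u$, $f=\s+f'$, with $\Pi u=0$ and
$$\|u\|_*+|f'|\le C\vep^2,\qquad\text{smoothly in }y.$$
The solution depends $H$-equivariantly on $y$.
\end{prop}

\begin{proof}
The equations can be written as
$$\sF_y(u,f')=\big(\bl_{\omega_y}(\s)-\s(\omega_y)-N_y(u)+\re\tilde\xi_{f'}u,\ 0\big),$$
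where $N_y$ is the nonlinear part of the scalar curvature. On $U_x$ the rescaled potential $\varrho(x)^{-2}(u-u(x))$ has norm at most $\varrho(x)^{\delta-2}\|u\|_*$, and $\varrho(x)^2N_y(u)$ is a uniformly smooth function of $y$ and of this potential, vanishing to second order at zero. In particular
\begin{equation}\label{quadratic}
\|N_y(u)-N_y(v)\|_{C^{0,\beta}_{\delta-4}}\le C\vep^{\delta-2}(\|u\|_*+\|v\|_*)\|u-v\|_*
\end{equation}
as long as $\vep^{\delta-2}(\|u\|_*+\|v\|_*)$ is small.

Substitute $(u,f')=\vep^2Z$ and divide by $\vep^2$. The equation becomes $\sF_yZ=e_y+R_y(Z)$. Here $e_y$ is bounded smoothly in $y$, by Lemma \ref{error}, while $R_y$ and all its derivatives in $(y,Z)$ are $O(\vep^\delta)$ on bounded sets. By Proposition \ref{linear} and the contraction mapping principle there is a bounded solution $Z$, unique in any given large ball once $\vep$ is small. It is smooth in $y$, and differentiating the equation bounds its derivatives inductively. Uniqueness gives independence of the chart and equivariance. Elliptic regularity shows that $u$ is smooth.
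\end{proof}

We need to compute only the first term of $f'$.

\begin{lem}\label{leading}
For $h\in\oh$ of unit norm, $\langle f',h\rangle_\ga=-4\pi^2\sum a_ih(g_\ga p_i)+O(\vep^4|\log\vep|)$.
\end{lem}

\begin{proof}
Write $h'=h\circ g_\ga$ and $\Omega=\omega_\ga+\ddbar W$, where $W=\Phi_y-\varphi_\ga+u$. We integrate \eqref{equation} against $h'$, and use the second identity in \eqref{currents} with $\omega_\ga$ in place of $\omega$. This gives
\begin{align*}
\int h'\,\bl_\Omega(f')\frac{\Omega^2}{2}+4\pi^2\sum a_ih'(p_i)={}&\int h'\,\Ric(\omega_\ga)\wedge\Omega-\int\log\frac{\Omega^2}{\omega_\ga^2}\,\ddbar h'\wedge\Omega\\
&-\int h'\big(\s(\omega_\ga)+X_\s W\big)\frac{\Omega^2}{2}.
\end{align*}
We have $|\ddbar W|_\omega\le C\vep^2|z|^{-2}$. The ratio $\Omega^2/\omega_\ga^2$ is comparable to $1+\vep^2|z|^{-2}$, and $|\tilde\xi_{f'}W|\le C\vep^4\varrho^{-1}$. So the first integral on the left is $\langle f',h\rangle_\ga+O(\vep^4)$.

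Expand the right side in $W$. The terms of order zero cancel. Since $W\in W^{2,1}(M)$, the linear terms add up to $-\int W\,\sD_{\omega_\ga}^*\sD_{\omega_\ga}h'\,\omega_\ga^2/2=0$. The remainder contributes $O(\vep^4)$ on $|z|\le\vep$. Elsewhere it is pointwise $O(\vep^4\varrho^{-4})$, which integrates to $O(\vep^4|\log\vep|)$.
\end{proof}

Next, define a symmetric form on $\oh$ by
$$B_\Omega(f,h)=\re\int\theta_\Omega(f)\,\theta_\Omega(h)\frac{\Omega^2}{2}.$$
There is no complex conjugation here. The form is bounded, smoothly in $y$.

\begin{lem}\label{inner}
For the metrics of Proposition \ref{family}, $B_\Omega-B_P=O(\vep^2(\vep+|\ga|)^3)$.
\end{lem}

\begin{proof}
By polarization it is enough to estimate $B_\Omega(h,h)$ for $|h|=1$. Let $\Phi=\Phi_y+u$. There are constants $c_i$ such that $|\nabla^j(\Phi-c_i)|\le C\vep^{1-j}(\vep+|\ga|)$ for $j\le2$ on the annulus $4\vep\le|z|\le8\vep$ around $p_i$. Put
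$$\Phi'=\sum_i\chi\Big(\frac{|z|}{4\vep}\Big)(\Phi-c_i),\qquad\Omega'=\omega+\ddbar\Phi',\qquad\theta'=h+\tilde\xi_h\Phi'.$$
The function $\Phi-\Phi'$ is smooth, and $\tilde\xi_h=\xi_h$ on the support of its differential. Applying \eqref{exact} with $k=2$ along the segment from $\Phi'$ to $\Phi$, which requires no positivity, we get $\int\theta_\Omega(h)^2\Omega^2=\int\theta'^2\Omega'^2$.

Outside the sets $|z|\le8\vep$ we have $\theta'^2\Omega'^2=h^2\omega^2$. On the $i$-th of these sets, both $\theta'$ and $h$ equal $h(p_i)+O(\vep+|\ga|)$, the total variation of $\Omega'^2$ is $O(\vep^2(\vep+|\ga|)^2)$, and $\int(\Omega'^2-\omega^2)/2=-2\pi^2a_i^2$ because $E_i^2=-1$. Hence
$$B_\Omega(h,h)=\langle h,h\rangle-2\pi^2\sum a_i^2h(p_i)^2+O(\vep^2(\vep+|\ga|)^3).$$
The remaining terms of $B_P$ are $O(\vep^6)$.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

\subsection{A finite dimensional lemma}
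For $\ga,h\in\fh$ put
$$A_P(\ga,h)=4\pi^2\sum_i\vep^{-2}a_i\,(X_\ga h)(p_i).$$
This is the inner product at $P$ of the Killing fields on $Y$ generated by $\ga$ and $h$, for an invariant metric that ranges over a compact family. It degenerates where the stabilizer jumps, and the next lemma deals with this.

\begin{lem}\label{finite}
Suppose that the stabilizer of $P_0\in Y$ in $H$ has abelian Lie algebra, and let $U_0$ be an invariant neighborhood of $P_0$. There are a neighborhood $U$ of $P_0$ and an $\eta>0$, independent of $\vep$ and $a$, with the following property. Let $e:U_0\times\{|\ga|\le1\}\to\fh^*$ be $H$-equivariant, with $\|e\|_{C^2}\le\eta$. Assume that $e(P,\ga)(h)=0$ whenever $h$ is in the Lie algebra of the stabilizer of $(P,\ga)$. Then for every $P\in U$ there is a $\ga$ with $|\ga|\le1$ and
$$A_P(\ga,\cdot)+e(P,\ga)=0.$$
\end{lem}

\begin{proof}
Let the torus $K$ be the identity component of the stabilizer of $P_0$, and split $\fh=\fk\oplus\fm$ orthogonally. By equivariance it is enough to treat the points $x$ of a slice at $P_0$, which we identify with a small ball in a representation of $K$.

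The form $A_0$ is positive definite on $\fm$, and has kernel $\fk$. For $\zeta\in\fk$ with $|\zeta|\le1/2$, we can therefore solve the $\fm$-component of the equation uniquely, with $\ga=\zeta+m(x,\zeta)$. The map $m$ is $K$-equivariant, and is within $O(\eta)$ in $C^2$ of the solution for $e=0$. The $\fk$-component becomes
\begin{equation}\label{reduced}
A'_x(\zeta,\cdot)+e'(x,\zeta)=0,\qquad A'_x(\zeta,\zeta)=\min_{m\in\fm}A_x(\zeta+m,\zeta+m),
\end{equation}
where $\|e'\|_{C^2}\le C\eta$. Since $K$ is abelian, $A'_x$ and $e'(x,\zeta)$ are $K$-invariant functions of $x$. If $h\in\fk$ fixes $x$ then it also fixes $\zeta+m(x,\zeta)$, so $A'_x(\zeta,h)=e'(x,\zeta)(h)=0$. The vector fields from $\fk$ are tangent to the slice and those from $\fm$ are uniformly transverse to it, so $A'_x(\zeta,\zeta)\geq c|\zeta\cdot x|^2$.

Fix $x$. Split the representation into a trivial part and complex lines with weights $w_l$, ordered so that the components of $x$ satisfy $|x_1|\geq|x_2|\geq\cdots$. Let $l_1<\dots<l_r$ be the indices for which $x_l\ne0$ and $w_l$ is not in the span of the earlier weights. Put $t_j=|x_{l_j}|$, and choose $h_j\in\fk$ with $w_{l_i}(h_j)=\delta_{ij}$. The $h_j$ can be taken from a finite set independent of $x$. Together with the stabilizer of $x$ they span $\fk$, so we need only test \eqref{reduced} on the $h_j$.

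Setting $x_l=0$ for all $l\geq l_j$ gives a point fixed by $h_j$, within distance $Ct_j$ of $x$. A $K$-invariant function that vanishes on the fixed subspace of $h_j$ has zero differential there. By Taylor's theorem,
$$|A'_x(h_i,h_j)|\le Ct_j^2,\qquad|e'(x,\zeta)(h_j)|\le C\eta\,t_j^2.$$
So the matrix $\mathsf A_{ji}=t_j^{-2}A'_x(h_i,h_j)$ is bounded. It has the same determinant as the symmetric matrix $(t_it_j)^{-1}A'_x(h_i,h_j)$, which is at least $c$ times the identity. Thus $\mathsf A^{-1}$ is bounded independently of $x$. For $\zeta=\sum\zeta_ih_i$, equation \eqref{reduced} reads
$$(\zeta_i)=-\mathsf A^{-1}\big(t_j^{-2}e'(x,\zeta)(h_j)\big).$$
The right side is continuous in $\zeta$ and of size $O(\eta)$. For small $\eta$, Brouwer's theorem gives a solution.
\end{proof}

\subsection{Choosing the parameter}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Omega,f)$ be the solution of Proposition \ref{family}. For $h\in\oh$ define
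$$\Theta(P,\ga)(h)=B_P(f_{a,P}-f_T,h)-B_\Omega(f-f_T,h).$$
This map is $H$-equivariant. Suppose that the one-parameter subgroup of $H$ generated by $h$ fixes $(P,\ga)$. It then preserves the potential of $\Omega$, so $\theta_\Omega(h)$ is real. By \eqref{equation}, \eqref{futaki} and \eqref{explicit},
$$B_\Omega(f-f_T,h)=\int\big(\s(\Omega)-\bl_\Omega(f_T)\big)\bl_\Omega(h)\frac{\Omega^2}{2}=B_P(f_{a,P}-f_T,h).$$
So $\Theta(P,\ga)(h)=0$. This applies to the constants, so we regard $\Theta$ as taking values in $\fh^*$. We claim that for small $\vep$ and every $P$ with $d(P)\geq1/\Lambda$ there is a $\ga$ with
\begin{equation}\label{gauge}
\Theta(P,\ga)=0,\qquad|\ga|\le\vep.
\end{equation}

Define $f_1(P,\ga)\in\oh$ by $\langle f_1,h\rangle_\ga=-4\pi^2\sum\vep^{-2}a_ih(g_\ga p_i)$. Then $f_{a,P}=\s+\vep^2f_1(P,0)+O(\vep^4)$, and $f_T=\s+O(\vep^2)$. By Lemmas \ref{leading} and \ref{inner},
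$$\vep^{-2}\Theta(P,\ga)=\langle f_1(P,0)-f_1(P,\ga),\cdot\rangle+O(\vep^2|\log\vep|).$$
Both $\vep^{-2}\Theta$ and $f_1$ are bounded smoothly in $y$. By interpolation the error is therefore $O(\vep^{3/2})$ in $C^2$, on a slightly smaller set of parameters. By \eqref{pairing}, the main term has linearization $A_P(\ga,\cdot)$ at $\ga=0$. It follows that for $|\ga|\le1$,
$$\vep^{-3}\Theta(P,\vep\ga)=A_P(\ga,\cdot)+e(P,\ga),\qquad\|e\|_{C^2}=O(\vep^{1/2}).$$
If all the stabilizers have abelian Lie algebra, \eqref{gauge} follows from Lemma \ref{finite} and compactness.

Suppose that some stabilizer does not. It acts faithfully on $T_{p_1}M$, so it contains $SU(2)$ acting in the standard way. The action of $SU(2)$ on $M$ then has cohomogeneity one, with free principal orbits and a fixed point. The other non-principal orbit has isotropy $\mathbb Z_2$, $S^1$ or $SU(2)$, and accordingly $M$ is diffeomorphic to $\mathbb{RP}^4$, $\mathbb{CP}^2$ or $S^4$. Only the second case is K\"ahler. In it there is just one fixed point, so $n=1$. Moreover $M\cong\PP^2$ by \cite{Yau77}, and $\omega$ is a Fubini--Study metric by \cite{Cal85}. For each $p\in M^T$, the torus $T$ is then contained in a maximal torus $T'$ of $G$ fixing $p$. The functional $\Theta(p,0)$ is $T'$-invariant and vanishes on $\ft'$, so it is zero. This proves \eqref{gauge} in all cases.

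With this choice of $\ga$ we have
$$B_\Omega(f-f_{a,P},\cdot)=(B_P-B_\Omega)(f_{a,P}-f_T,\cdot),$$
and $B_P-B_\Omega=O(\vep^5)$ by Lemma \ref{inner}. Since $|f_{a,P}-f_T|\le C\,\dist(f_{a,P},\ot)\le C\vep^2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sixth}]
Put $F=f_{a,p}-\s$. Equation \eqref{explicit} gives
$$F=-4\pi^2ak_p+2\pi^2a^2\big(\s(p)+F(p)\big)k_p+\frac{2\pi^2}{3}a^3\big(\s(p)\Delta\mu(p)+\Delta\s(p)k_p\big)+O(a^4).$$
As $k_p(p)=V^{-1}+|\mu(p)|^2$, the solution $(\Omega,f)$ of Theorem \ref{main} has the stated expansion, with error $O(\vep^7)$. It remains to change the lift.

The background metric in \cite{Da17} is $\omega_\vep=\omega+\ddbar(\vep^2\chi_\vep\log|z|)$, where $\chi_\vep$ cuts off at the scale $r_\vep=\vep^\alpha$. Write $\Omega=\omega+\ddbar\Phi=\omega_\vep+\ddbar v$, with $v=\Phi-\vep^2\chi_\vep\log|z|$. The lift $\bl'_\Omega$ of \cite{Da17} agrees with ours on $\ot$. On a complement it is $\bl'_\Omega(h)=h+\re\xi'_hv$, where $\xi'_h$ is the $(1,0)$-gradient of $h$ for $\omega_\vep$. For such $h$,
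$$\bl'_\Omega(h)-\bl_\Omega(h)=\re\big[(\xi_h'-\tilde\xi_h)v-\tilde\xi_h(\vep^2\chi_\vep\log|z|)\big].$$
We have $|\xi'_h-\tilde\xi_h|\le C\vep^2|\log\vep|\varrho^{-2}|h|$, and $|dv|\le C\vep$ because $|\ga|\le\vep$. So the difference of the lifts is $O(\vep^2|\log\vep||h|)$ in $C^{0,\beta}_{-1}$, and it is supported where $\varrho\le Cr_\vep$. Applying this to $f-\s=O(\vep^2)$ gives
$$\|\s(\Omega)-\bl'_\Omega(f)\|_{C^{0,\beta}_{\delta-4}}\le C\vep^{4+(3-\delta)\alpha}|\log\vep|.$$
This is $O(\vep^\kappa)$ if $\delta$ was chosen small enough. The linearization at $(\Omega,f)$ of the equation with the lift $\bl'$, together with $\Pi$, differs from $\sF_y$ by $o(1)$ in operator norm. By Proposition \ref{linear} and \eqref{quadratic}, the contraction mapping principle gives an exact solution within $O(\vep^\kappa)$ of $(\Omega,f)$.
\end{proof}

\section{Colliding points}

In this section $a$ is fixed, and small in terms of $M,\omega,T,n$ only. Unless we say otherwise, constants may depend on $a$, but not on the configuration $Q\in H^c\cdot P$. We take $f=f_T$ in \eqref{mabuchi}. Then $\sM_Q$ depends only on the metric $\Omega$, and it is the modified Mabuchi energy of $(Bl_QM,L_a)$. Write
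$$\nu(Q)=B_Q(f_T,\cdot)-S_Q\in\oh^*.$$
This vanishes on $\ot$, and $\nu(Q)=0$ if and only if $f_{a,Q}\in\ot$.

\subsection{An upper bound for the Mabuchi energy}
The form $\sum_iD_{q_i}^{-1}\omega^2$ extends to a smooth positive volume form on $Bl_QM$. By Yau's theorem \cite{Yau78} there is a unique metric $\Omega_Q\in L_a$ with
$$\Omega_Q^2=c_Q\sum_iD_{q_i}^{-1}\,\omega^2,$$
and it is $T$-invariant by uniqueness. The constants $c_Q$ are bounded, so the densities $\Omega_Q^2/\omega^2$ are bounded in $L^{3/2}(M)$.

\begin{prop}\label{upper}
We have $\sM_Q(\Omega_Q)\le C+2\pi^2(\min_ia_i)^2\log d(Q)$.
\end{prop}

\begin{proof}
Write $\Omega=\Omega_Q=\omega+\ddbar\Phi$ with $\sup\Phi=0$. The function $\Phi$ is $\omega$-plurisubharmonic on $M$, so it is uniformly bounded in $L^3$. This bounds $\int|\Phi|(\omega^2+\Omega^2)$. The first term of \eqref{mabuchi} is bounded as well.

Next we bound $\int|\Phi|\,\omega\wedge\Omega$. Let $\Omega_0=\omega+\ddbar\psi_Q\geq\omega/2$ and $u=\max(\psi_Q-\Phi,0)\le|\Phi|$. Integration by parts on the blow-up gives
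$$\frac12\int\ii\,\partial u\wedge\dbar u\wedge\omega\le\int\ii\,\partial u\wedge\dbar u\wedge(\Omega_0+\Omega)=\int u\,(\Omega^2-\Omega_0^2)\le C.$$
So $v=u-\psi_Q$ is bounded in $W^{1,2}(M)$, and $|\Phi|\le v$. Let $I=\int\ii\,\partial\Phi\wedge\dbar\Phi\wedge\omega$, which is finite. We integrate by parts on $M\setminus Q$, where the boundary terms on spheres of radius $r$ are $O(r^2\log r)$, to get
$$I\le\int|\Phi|\,\omega\wedge\Omega\le\int v\,\omega\wedge\Omega\le C+C\sqrt I.$$
Hence $I$ and $\int|\Phi|\,\omega\wedge\Omega$ are bounded. With \eqref{supbound} this bounds the second and third terms of \eqref{mabuchi}.

It remains to estimate the $\sR_i$. By \eqref{supbound}, the weights $w_{s\phi_i}$ lie in $[1/2,2]$ for small $a$. Let $\sR_i^0$ be the functional $\sR_i$ with the weight replaced by $1$. It is monotone on K\"ahler potentials. So if $\phi\le0$ is a potential for $a_i\omega_{FS}$, then
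\begin{equation}\label{compare}
\phi_i\le\phi+C\quad\Longrightarrow\quad\sR_i(\phi_i)\le\tfrac12\sR_i^0(\phi_i-C)+C'\le\tfrac12\sR^0_i(\phi)+C'.
\end{equation}
On the ball $|z|<r_0$ around $q_i$, the function $\Phi+D_{q_i}$ is plurisubharmonic and uniformly bounded above, and it has the singularity $a_i\log|z|^2$. By the three circles theorem it is at most $a_i\log|z|^2+C$. Thus $\phi_i\le C$, and $\sR_i(\phi_i)\le C$ for every $i$. This finishes the proof when $d(Q)$ is not small.

If $d(Q)$ is small, choose a pair $q_i,q_j$ realizing it, with $a_i\le a_j$. Take Bochner coordinates at $q_i$ in which $q_j=(\ell,0)$, where $\ell>0$ is comparable to $d(Q)$. The map $F(z)=(z_1(z_1-\ell),z_2)$ is a branched double cover from an open subset of $\{|z|<r_0\}$ onto a ball of uniform size, and it is unramified at $F^{-1}(0)=\{q_i,q_j\}$. The function
$$w\mapsto\max_{F(z)=w}(\Phi+D_{q_i})(z)$$
is plurisubharmonic and uniformly bounded above. Since $a_j\geq a_i$, it is at least as singular as $a_i\log|w|^2$ at the origin. The three circles theorem now gives $\Phi\le a_i\log|F|^2+C$. Restricting to $E_i$,
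$$\phi_i\le\phi^\ell+C,\qquad\phi^\ell=a_i\log\frac{\ell^2|z_1|^2+|z_2|^2}{|z|^2}\le0.$$
The derivative of $\phi^\ell$ in $\log\ell$ has average $a_i$ with respect to $\sigma_{\phi^\ell}$, which has area $2\pi a_i$. Therefore $\sR_i^0(\phi^\ell)=4\pi^2a_i^2\log\ell$, and \eqref{compare} completes the proof.
\end{proof}

\subsection{Necessary conditions}
We use the following result of Apostolov, Jubert and Lahdili \cite[Theorem 1]{AJL23}; see also He \cite{He19}. Suppose that $T$ is a maximal compact torus in the reduced automorphism group of a compact K\"ahler manifold, and that a class contains a $T$-invariant extremal metric. Then the modified Mabuchi energy satisfies
\begin{equation}\label{coercive}
\sM(\Omega)\geq c\inf_{\tau\in T^c}J(\tau^*\Omega)-C
\end{equation}
for all $T$-invariant metrics $\Omega$ in the class, where $J\geq0$ is Aubin's functional. By Calabi's theorem \cite{Cal85}, any extremal metric becomes $T$-invariant after pulling back by an automorphism.

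\begin{prop}\label{obstruction}
Let $P$ and $T$ be as in Theorem \ref{criterion}, and suppose that $L_a$ contains an extremal metric.
\begin{enumerate}
\item There is a $Q\in H^c\cdot P$ with $f_{a,Q}\in\ot$.
\item Let $h\in\fh$ and $P_\infty=\lim_{s\to\infty}g_s^hP$. If $d(g_s^hP)=O(e^{-\lambda s})$, then
$$\nu(P_\infty)(h)\geq2\pi^2\lambda(\min_ia_i)^2.$$
\end{enumerate}
\end{prop}

\begin{proof}
For $g\in H^c$ and a $T$-invariant metric $\Omega\in L_a$ on $Bl_{gP}M$, let $\Psi(g)=\sM_P(g^*\Omega)-\sM_{gP}(\Omega)$. Formula \eqref{mabuchi} is $H$-equivariant. So \eqref{cocycle} and the polar decomposition show that $\Psi$ is independent of $\Omega$ and continuous, and that
\begin{equation}\label{KN}
\Psi(g_t^hg)=\Psi(g)+\int_0^t\nu(g_s^hgP)(h)\,ds.
\end{equation}
In particular $\Psi$ is $T^c$-invariant. By Proposition \ref{upper},
\begin{equation}\label{total}
\sM_P(g^*\Omega_{gP})\le\Psi(g)+2\pi^2(\min a_i)^2\log d(gP)+C.
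\end{equation}
The left side is bounded below by \eqref{coercive}. Taking $g=g_s^h$, dividing by $s$ and letting $s\to\infty$ proves (2).

By \eqref{KN}, part (1) follows once we know that $\Psi$ attains its infimum. Let $g_k$ be a minimizing sequence, and $\Omega_k=g_k^*\Omega_{g_kP}$. By \eqref{total} the energies $\sM_P(\Omega_k)$ are bounded above. By \eqref{coercive}, after multiplying $g_k$ by elements of $T^c$ we may assume that $J(\Omega_k)$ is bounded too. By Chen's formula \cite{Ch00} and \eqref{supbound}, $\sM_P$ differs from the entropy relative to a fixed volume form on $\bM$ by at most $C(J+1)$. So the entropies are bounded, and the measures $\Omega_k^2$ are uniformly absolutely continuous with respect to $\omega^2$.

Suppose that $g_k$ leaves every compact set. Write $g_k^{-1}=g^{h_k}_{t_k}\circ u_k$, with $u_k\in H$, $h_k\in\fh$, $|h_k|=1$ and $t_k\to\infty$, and assume that $h_k\to h$. Since $h_k$ increases along its own flow, for each fixed $t$ we have
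$$\liminf_k\int_Mh_k\circ g_k^{-1}\,\omega^2\geq\int_Mh\circ g_t^h\,\omega^2.$$
As $t\to\infty$ the right side tends to $\max h\int\omega^2$. So $h\circ g_k^{-1}\to\max h$ in measure. For $\eta>0$ let $Z_\eta=\{h>\max h-\eta\}$. The volume of $M\setminus g_k(Z_\eta)$ tends to zero, and the densities of the $\Omega_Q^2$ are bounded in $L^{3/2}$. Hence $\int_{M\setminus Z_\eta}\Omega_k^2\to0$. But the volume of $Z_\eta$ tends to zero with $\eta$, which contradicts uniform absolute continuity. So a subsequence of $g_k$ converges, and its limit minimizes $\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Here the constants are independent of $a$. Condition (ii) is always necessary, by Proposition \ref{obstruction}.

Suppose that $P$ is not colliding. By compactness there is an $\eta>0$ such that $d(Q)\geq\eta$ for all $Q\in H^c\cdot P$ with $|\mu_b(Q)|\le\eta$. Uniformly on $Y$ we have
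$$f_{a,Q}=\s-4\pi^2\sum a_i\big(V^{-1}+\mu(q_i)\big)+O(t^2).$$
So a configuration $Q$ as in (ii) satisfies $|\mu_b(Q)|\le C(t+|a/t-b|)$, and $d(Q)\geq\eta$ if $t_0$ is small. Theorem \ref{main} then gives an extremal metric in $L_a$ on $Bl_QM\cong\bM$.

Suppose now that $P$ is colliding, and let $Q_0$ be a zero of $\mu_b$ in the closure of $H^c\cdot P$ with $d(Q_0)=0$. On the component of $Y$ containing $P$, the map $\mu_b$ is a moment map for $H$, with respect to the product metric with weights $b_i$. We need the following form of the Hilbert--Mumford criterion (see also \cite{GRS21}): there is an $h\in\fh$ such that
$$P_\infty=\lim_{s\to\infty}g_s^hP\in H^c\cdot Q_0,\qquad\langle\mu_b(P_\infty),h\rangle=0.$$
Indeed, the holomorphic slice theorem \cite{Sj95} identifies an $H^c$-invariant neighborhood of $Q_0$ with an invariant open subset of an affine $H^c$-variety in which the orbit of $Q_0$ is closed. This neighborhood contains $P$. In an affine variety, a closed orbit in the closure of $H^c\cdot P$ is reached along a one-parameter subgroup \cite[Theorem 1.4]{Ke78}. After conjugating by an element of its parabolic subgroup, we may take it to be of the form $g^h_s$. The pairing vanishes because $h$ fixes $P_\infty$, and a point whose orbit contains a zero of the moment map has non-negative weight for both $h$ and $-h$.

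Since $d(P_\infty)=0$ and the flow converges exponentially, $d(g_s^hP)=O(e^{-\lambda s})$ for some $\lambda>0$. Neither $h$ nor $\lambda$ depends on $t$. Write $P_\infty=(q_1,\dots,q_n)$, and let $h'$ be the component of $h$ orthogonal to $\ot$. We have $f_T-\s\in\ot$, $f_T-\s=O(t)$ and $\s(q_i)=\s(p_i)$. So for $a=a(t)$, equation \eqref{curve} gives
\begin{align*}
\nu(P_\infty)(h)=\nu(P_\infty)(h')&=4\pi^2\sum_i\Big(a_i-\frac12\s(p_i)a_i^2\Big)h'(q_i)+O(t^3)\\
&=4\pi^2t\,\langle\mu_b(P_\infty),h\rangle+O(t^3)=O(t^3).
\end{align*}
If $L_a$ contained an extremal metric, this quantity would be at least $ct^2$, by part (2) of Proposition \ref{obstruction}. So for small $t$ there is no extremal metric. \qed

\begin{example}\label{example}
We construct a cscK surface and a colliding configuration with equal weights which satisfies (ii) for all small $a$.

Start with $\PP^1\times\Sigma$, where $\Sigma$ is a flat torus and $\PP^1$ is the unit sphere. Its height function $h_0$ satisfies $\Delta h_0=-h_0$. Let $C_\pm=\{h_0=\pm1\}$. Blow up two points of $C_+$ with weight $x$, and one point of $C_-$ with weight $x'$. For the circle $T$ generated by $h_0$ we have $H=T$, so Theorem \ref{main} gives an extremal metric when $x,x'$ are small and comparable. By \eqref{csck} and the implicit function theorem, it is cscK along a curve $x'=2x+O(x^2)$. Call the resulting surface $(M,\omega)$. It has positive scalar curvature, and $G=S^1$.

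By \eqref{futaki}, the mean value $m$ of the lift of $h_0$ is a positive multiple of $x^2+O(x^3)$. It is continuous in $x$, so we can fix a small $x$ for which $m$ is positive and rational. The generator $h=\bl_\omega(h_0)-m$ of $\mathfrak g$ satisfies $h=\pm1-m$ and $\Delta h=\mp1$ on the proper transforms of $C_\pm$. Choose integers $n_+>n_-\geq2$ with $n_+(1-m)=n_-(1+m)$. Let $P$ consist of $n_-$ points of $C_-$, together with $n_+$ points of a single smooth fiber of $M\to\Sigma$ that lie on neither of $C_\pm$. The maximal torus fixing $P$ is trivial.

As $s\to\infty$, the last $n_+$ points of $g_s^hP$ converge to a single point of $C_+$, and $\sum h(g^h_sp_i)\to0$. So $P$ is colliding. On the other hand $\delta_a<0$ for small $a$. The function $\sum(h+\delta_a\Delta h)(g_s^hp_i)$ has a negative limit as $s\to-\infty$, and tends to $\delta_a(n_--n_+)>0$ as $s\to\infty$. It therefore vanishes somewhere, and (ii) holds. By Theorem \ref{criterion}, the class $L_a$ on $\bM$ nevertheless contains no extremal metric for small $a$.
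\end{example}

\end{document}
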